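\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lat}{\mathbb{L}_n}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the percolation bounds for planar\\
excursion clouds and the discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
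Drewitz, Elias, Pr\'evost, Tykesson and Viklund showed that the vacant sets of the
Brownian and random walk excursion clouds in the unit disk both have critical intensity
$\pi/3$, and that the critical level of the discrete Gaussian free field lies in
$(0,\sqrt{\pi/2}]$. We give a short proof of this theorem. The bound $\sqrt{\pi/2}$
comes from a sign flip and a union bound. Positivity comes from comparing two
conditional expectations of one Gaussian variable. Donsker's theorem suffices to pass
between the two clouds. We use no loop soup, isomorphism theorem, $\mathrm{SLE}_4$ or
strong approximation. As in the original proof, the number $\pi/3$ is supplied by the
classical theory of conformal restriction.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main result}

The Brownian excursion cloud of Lawler and Werner \cite{LW00} is a Poisson collection of
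Brownian paths in the unit disk $\D$ with endpoints on $\partial\D$. When its intensity
$u$ is small, the ball $B(r)$ of radius $r$ about the origin has a positive chance of
being joined to $\partial\D$ in the complement of the paths. This ceases to be possible
at a critical intensity $u_*^c(r)$.

The same question can be asked of two models on $\D_n=\D\cap n^{-1}\mathbb Z^2$: the
complement of a cloud of random walk excursions, and the set where the discrete Gaussian
free field (dGFF) with zero boundary values is at least $h$. Here one looks for a path
from $B(r)$ to distance $\eps$ from the boundary, and lets first $n\to\infty$ and then
$\eps\to0$. This defines critical parameters $u_*^d(r)$ and $h_*^d(r)$, see
\eqref{eq:critd}. Our purpose is to give a simpler proof of the following result of
Drewitz, Elias, Pr\'evost, Tykesson and Viklund, whose definitions and normalizations we
keep.

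\begin{theorem}[{\cite[Theorem 1.1]{DEPTV}}]\label{thm:main}
For every $r\in(0,1)$,
\[
0<h_*^d(r)\le\sqrt{\frac\pi2}<\sqrt{\frac{2\pi}3}=\sqrt{2u_*^d(r)}=\sqrt{2u_*^c(r)}.
\]
\end{theorem}

We also recover the fact that neither vacant set percolates at $u=\pi/3$.

\subsection{Relation to earlier work}

The value $u_*^c(r)=\pi/3$ rests on the description of one-sided restriction measures by
Lawler, Schramm and Werner \cite{LSW} and on their construction from excursions
\cite{Wer,Wu}. We quote this as Theorem~\ref{thm:restriction}, and do not derive the
number $\pi/3$ anew. The same input is quoted in \cite{DEPTV}, where the continuum
statement is traced to a discussion by Qian and Werner. It is the only fact about
Schramm--Loewner evolutions (SLE) that we need, and it plays no part in our treatment of
the dGFF.

Most of the work in \cite{DEPTV} concerns the three discrete statements. The identity
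$u_*^d=u_*^c$ is obtained there from a quantitative coupling built on the
Koml\'os--Major--Tusn\'ady theorem. For $h_*^d\le\sqrt{\pi/2}$, an isomorphism theorem
\cite{ALS} replaces the field by excursions and a loop soup. One then needs the scaling
limit of loop soups, the structure of their clusters \cite{SW}, and the identification of
a cluster boundary as an $\mathrm{SLE}_4(\rho)$ curve \cite{WW}. The proof of $h_*^d>0$
follows Ding, Wirth and Wu \cite{DWW}. It combines a martingale on the cable system with
their entropic repulsion estimate for a whole cluster, and uses Beurling and capacity
bounds to apply that estimate. The recent one-arm estimates of Bi, Gao and Li \cite{BGL}
are also based on the method of \cite{DWW}. We know of no other proof of
Theorem~\ref{thm:main}.

None of these tools is used below. Besides Theorem~\ref{thm:restriction} we rely on
textbook facts, chiefly Donsker's theorem and the Griffiths and FKG inequalities. The
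heavier methods do give further results in \cite{DEPTV}, such as vacant paths reaching
distance $n^{-1/7}$ from the boundary and the critical intensity in the presence of a
loop soup. These are not part of Theorem~\ref{thm:main}, and we do not reprove them.

\subsection{Comments on the proofs and outline of the paper}

We begin with the bound $h_*^d\le\sqrt{\pi/2}$. A path in $\{\varphi\ge h\}$ that comes
within $\eps$ of a given boundary point separates the two long sides of a conformal
rectangle. The conductance $\mathcal C$ between these sides is about
$\pi^{-1}\log(1/\eps)$. By flipping signs we show that such a separation has probability
at most $e^{-2h^2\mathcal C}\approx\eps^{2h^2/\pi}$. There are of order $1/\eps$ boundary
points to consider, so a union bound succeeds when $h^2>\pi/2$. The expression
$e^{-2h^2\mathcal C}$ is known from the work of Lupu and Werner on metric graphs
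\cite{LuW18}, and the inequality could also be extracted from the isomorphism in
\cite{ALS}. Our direct proof of it uses Lupu's edge process \cite{Lu16} in its Ising form
\cite{LuW16}, the FKG property of the absolute value of the field (see \cite{LO}), and a
flip of the kind used in \cite{Lu22}. The observation made here is that this inequality
already gives the constant $\sqrt{\pi/2}$.

For $h_*^d>0$, let $M$ be the average of the field over a small ball. If the clusters of
$\{\varphi\ge h\}$ attached to the boundary miss the ball, then the conditional mean of
$M$ given these clusters is at most $h$. Since it is centred, this conditional mean is
small in $L^1$ when $h$ is small and connection is unlikely. But conditioning on less,
namely on a single interface, already moves the mean of $M$ by a fixed amount. The
advantage of an interface over a cluster is that each of its vertices is close to one of
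the opposite sign, which makes entropic repulsion elementary. Our Lemma~\ref{lem:gap} is
a variant of the expectation bounds of Schramm and Sheffield \cite[Lemma~3.1]{SS}.
Testing the mean of the field against an explored cluster goes back to Bricmont, Lebowitz
and Maes \cite{BLM}.

For $u_*^d=u_*^c$, only finitely many excursions matter at fixed $\eps$, and they converge
by Donsker's theorem. One has to check that a Brownian barrier survives small
perturbations. The stability of Brownian intersections is a known device
\cite{BCL,Lu16b}, and a remark in \cite[Section~5]{DEPTV} mentions it as a possible
route. We apply it to short pieces of the paths and conclude by gluing branches of the
logarithm. Finally, we deduce the value of $u_*^c$ from Theorem~\ref{thm:restriction} by
deleting all large excursions, a form of the finite energy property also noted in
\cite{DEPTV}.

Sections~\ref{sec:disc} and~\ref{sec:cont} define the models and split
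Theorem~\ref{thm:main} into three statements. Sections~\ref{sec:coupling}
and~\ref{sec:dcrit} treat the random walk cloud. Section~\ref{sec:gff}, which depends
only on Section~\ref{sec:disc}, treats the dGFF. Appendix~\ref{app} treats the Brownian
cloud.

\section{Definitions and results for the discrete models}\label{sec:disc}

\subsection{Notation}

Let $\Lat=n^{-1}\mathbb Z^2\subset\mathbb C$, with nearest-neighbor relation $\sim$. Put
$B(r)=\{|z|<r\}$, $B_n(r)=B(r)\cap\Lat$ and $\D_n^c=\Lat\setminus\D_n$. For
$K\subset\Lat$, the set $\partial K$ consists of the vertices outside $K$ with a neighbor
in $K$. We write $A\conn{F}A'$ if some nearest-neighbor path in $F$ joins $A$ to $A'$.
Lattice paths are also viewed as polygonal curves. Two such curves that meet have a
common vertex.

Let $X$ be simple random walk on $\Lat$, with law $P_x$ and expectation $E_x$ when
started at $x$, and let $\tau_K=\inf\{k\ge0:X_k\in K\}$. Set
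$\Delta_nf(x)=\sum_{y\sim x}(f(y)-f(x))$. For $R\subset\D_n$, let $G_R$ be the inverse of
$-\Delta_n$ on $R$ with zero boundary values. Thus $4G_R(x,y)$ is the expected number of
visits to $y$ under $P_x$ before the walk leaves $R$.

We use Donsker's theorem in the following form. Let $U$ be a disk, an annulus or a
conformal rectangle bounded by circular arcs, and let $x_n\to x\in U$. Then the walk from
$x_n$, sped up by $2n^2$ and stopped at its first vertex outside $U$, converges in law
for the uniform norm to Brownian motion from $x$ stopped on $\partial U$. In particular,
exit probabilities converge. To pass from exit probabilities to fluxes we sum by parts.
Suppose that $f_n:\Lat\to[0,1]$ and that $f_n(z_n)\to f(z)$ for almost every $z$, where
$z_n$ is a vertex nearest to $z$. For $g\in C_c^\infty(\mathbb C)$ we have
$n^2\Delta_ng\to\Delta g$ uniformly, so
\begin{equation}\label{eq:parts}
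\sum_{\Lat}g\,\Delta_nf_n=\sum_{\Lat}f_n\,\Delta_ng\longrightarrow\int f\,\Delta g .
\end{equation}

\subsection{The field and the excursion process}

The dGFF $\varphi$ is the centred Gaussian vector on $\D_n$ with covariance $G_{\D_n}$,
extended by $0$ to $\D_n^c$. Its level sets are
$E_n^{\ge h}=\{x\in\D_n:\varphi_x\ge h\}$. The Markov property says that, given the
values on a set $U\supset\D_n^c$, the field is Gaussian with mean
$y\mapsto E_y[\varphi(X_{\tau_U})]$ and covariance $G_{\D_n\setminus U}$.

A discrete excursion is a lattice path $(x_0,\dots,x_m)$, $m\ge2$, with endpoints in
$\partial\D_n$ and all other vertices in $\D_n$. The measure $\mu_n$ gives it mass
$4^{1-m}$. The vacant set $\V_n^u$ consists of the vertices of $\D_n$ that are not
visited by a Poisson process of excursions with intensity $u\mu_n$.

\subsection{Discrete results}

For a random set $F\subset\D_n$ and $0<\eps<1-r$, write
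\[
p_n(F;r,\eps)=\Pm\big(B_n(r)\conn{F}\partial B_n(1-\eps)\big).
\]
The discrete critical parameters are
\begin{equation}\label{eq:critd}
\begin{aligned}
u_*^d(r)&=\inf\Big\{u\ge0:\lim_{\eps\to0}\liminf_{n\to\infty}p_n(\V_n^u;r,\eps)=0\Big\},\\
h_*^d(r)&=\inf\Big\{h\in\mathbb R:\lim_{\eps\to0}\liminf_{n\to\infty}
p_n(E_n^{\ge h};r,\eps)=0\Big\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:walk}
Let $r\in(0,1)$. If $u<\pi/3$, then
$\lim_{\eps\to0}\liminf_np_n(\V_n^u;r,\eps)>0$. If $u\ge\pi/3$, then
$\lim_{\eps\to0}\limsup_np_n(\V_n^u;r,\eps)=0$. Hence $u_*^d(r)=\pi/3$.
\end{theorem}

\begin{theorem}\label{thm:gff}
There is a constant $h_0>0$ such that, for all $r\in(0,1)$ and $\eps\in(0,1-r)$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}p_n(E_n^{\ge h_0};r,\eps)\ge(h_0r/4)^2 .
\end{equation}
For all $h>0$ and $r\in(0,1)$ there is $C(r,h)<\infty$ such that, for all small $\eps$,
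\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}p_n(E_n^{\ge h};r,\eps)\le C(r,h)\,\eps^{2h^2/\pi-1}.
\end{equation}
Hence $h_0\le h_*^d(r)\le\sqrt{\pi/2}$.
\end{theorem}

\section{Definitions and results for the continuum model}\label{sec:cont}

\subsection{The Brownian excursion cloud}

Let $\sigma_t$ be the uniform probability measure on $\partial B(t)$, and let
$P_{\sigma_t}$ be the law of Brownian motion started from $\sigma_t$ and stopped on
$\partial\D$. The excursion measure is
\begin{equation}\label{eq:mu}
\mu=\lim_{\eps\to0}\frac{2\pi}{\eps}P_{\sigma_{1-\eps}},
\end{equation}
see \cite{LW00} and \cite[Section~5.2]{Law}. The cloud $\omega$ at level $u$ is a Poisson
process with intensity $u\mu$, and $\V^u$ is the set of points of $\D$ that it does not
visit. Its law is rotation invariant.

Comparison with a half-plane shows that
$P_{\sigma_{1-\eps}}(\diam>\delta)=O(\eps/\delta)$. Therefore
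\begin{equation}\label{eq:finite}
\mu(\diam\ge\delta)<\infty\qquad\text{for all }\delta>0.
\end{equation}
In particular each compact subset of $\D$ meets finitely many excursions, and $\V^u$ is
open.

\subsection{Conformal restriction}

Let $\T_+$ and $\T_-$ be the open upper and lower halves of $\partial\D$. Keep only the
excursions of $\omega$ with both endpoints in $\T_+$. Let $\Omega(\omega)$ be the set of
points of $\D$ that can be joined to $\T_-$ by a path in $\D\cup\T_-$ avoiding these
excursions.

\begin{theorem}[\cite{LSW,Wer,Wu}]\label{thm:restriction}
Let $u>0$. Almost surely, $\Omega(\omega)$ is a simply connected domain whose boundary
consists of $\T_-$ and a continuous curve from $-1$ to $1$. This curve almost surely
meets $\T_+$ if $u<\pi/3$, and almost surely avoids $\T_+$ if $u\ge\pi/3$.
\end{theorem}

Here are the precise sources. The curve satisfies one-sided restriction with exponent
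$\alpha=u/\pi$, by \cite[Theorem~8]{Wer} and, for the constant,
\cite[Theorem~2.12]{Wu}. It is therefore an $\mathrm{SLE}_{8/3}(\rho)$ with
$\alpha=(\rho+2)(3\rho+10)/32$, and it touches $\T_+$ exactly when $\alpha<1/3$
\cite[Theorem~8.4 and Lemma~8.3]{LSW}. For the continuity of these curves see
\cite[Theorem~1.3]{MS}.

\subsection{Statement of the continuum result}

The parameter $u_*^c(r)$ is the infimum of those $u\ge0$ for which, almost surely, no
component of $\V^u$ both meets $B(r)$ and has a point of $\partial\D$ in its closure.

\begin{theorem}\label{thm:cont}
If $u<\pi/3$, then with positive probability $0$ lies in a component of $\V^u$ whose
closure meets $\partial\D$. If $u\ge\pi/3$ and $r\in(0,1)$, then the union $O_r$ of the
components of $\V^u$ that meet $B(r)$ is almost surely relatively compact in $\D$. Hence
$u_*^c(r)=\pi/3$.
\end{theorem}

This is proved in Appendix~\ref{app}. Theorems~\ref{thm:walk}, \ref{thm:gff}
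and~\ref{thm:cont} together give Theorem~\ref{thm:main}.

\section{Coupling random walk and Brownian excursions}\label{sec:coupling}

Fix $u>0$ and $t\in(0,1)$. Let $Z^1,\dots,Z^N$ be the Brownian excursions that hit
$\overline{B(t)}$, listed in random order and started at their first visit to this set.
Define $X^{n,1},\dots,X^{n,N_n}$ in the same way from the discrete cloud and $B_n(t)$,
with time sped up by $2n^2$. All paths are kept constant after their lifetime. They
determine the vacant sets in $B(t)$ and $B_n(t)$.

\begin{lemma}\label{lem:coupling}
The number $N$ is Poisson with mean $2\pi u/\log(1/t)$, and given $N$ the $Z^i$ are
independent with law $P_{\sigma_t}$. There is a coupling under which, almost surely,
$N_n=N$ for large $n$ and $X^{n,i}\to Z^i$ uniformly for each $i\le N$.
\end{lemma}

\begin{proof}
Brownian motion from $z\in\D$ hits $\overline{B(t)}$ before $\partial\D$ with probability
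$f(z)=\min\{1,\log|z|/\log t\}$. The first assertion follows from \eqref{eq:mu}, rotation
invariance and the strong Markov property.

Let $f_n(x)=P_x(\tau_{B_n(t)}<\tau_{\D_n^c})$. By reversing paths, the $\mu_n$-mass of
the excursions that first enter $B_n(t)$ at $x$ is
\[
e_n(x)=\sum_{y\sim x}(1-f_n(y))=-\Delta_nf_n(x),
\]
and from $x$ on these excursions are simple random walks. On $\D_n\setminus B_n(t)$ we
have $\Delta_nf_n=0$. By Donsker's theorem and \eqref{eq:parts} with
$g\in C_c^\infty(\D)$, the measures $e_n$ on $\overline{B(t)}$ converge weakly to
$-\Delta f=\frac{2\pi}{\log(1/t)}\sigma_t$. So the Poisson means and the laws of the
starting points converge. Donsker's theorem and Skorokhod's representation theorem now
give the coupling.
\end{proof}

A \emph{piece of generation $m$} is the image of an interval $[k2^{-m},(k+1)2^{-m}]$
under one of the $Z^i$. For a piece $W$, let $W^n$ be the image of the same interval
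under $X^{n,i}$.

\begin{lemma}\label{lem:stable}
Almost surely under this coupling, if two pieces $W,\widetilde W\subset\D$ of the same
generation intersect, then $W^n$ and $\widetilde W^n$ intersect for all large $n$.
\end{lemma}

\begin{proof}
Fix a smooth curve $\Gamma$ from $0$ to $\partial\D$ that makes a loop around the origin
in $\{1/2<|z|<3/4\}$ and closes this loop by crossing itself transversally. There is
$\delta_0>0$ such that every path within uniform distance $2\delta_0$ of $\Gamma$, up to
reparametrization, meets every path from $B(1/4)$ to $\partial\D$. Call $\rho$
\emph{good} for a Brownian motion from $z$ if, until it reaches distance $\rho$ from $z$,
it is within $\delta_0\rho$ of $z+\rho\Gamma$ in the same sense. This has a positive
probability that does not depend on $\rho$. By Blumenthal's zero-one law, there are
almost surely arbitrarily small good radii.

There are countably many pairs of pieces, so we may fix one. As only pieces inside $\D$
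are concerned, we may let the Brownian motions run on after they hit $\partial\D$. There
is nothing to prove if the pieces come from the same path and their time intervals meet.
Otherwise, name them so that $\widetilde W=Z^i([a,b])$ and $W$ is either a piece of
another path or an earlier piece of $Z^i$. Let $T=\inf\{s\ge a:Z^i_s\in W\}$. Since $W$
has zero area, $Z^i_b\notin W$ almost surely. So $T<b$ if the pieces intersect.

By the strong Markov property at $T$, the motion $Z^i_{T+\cdot}$ has a good radius
$\rho<\diam(W)/4$ that it reaches before time $b$. For large $n$, the piece
$\widetilde W^n$ then meets every path from $Z^i_T+B(\rho/4)$ to
$Z^i_T+\partial B(\rho)$, and $W^n$ contains such a path.
\end{proof}

\section{The discrete critical intensity}\label{sec:dcrit}

For $r<s<1$, let $A(r,s)$ be the event that a path in $\V^u$ joins $B(r)$ to
$\partial B(s)$. Let $A_n(r,s)$ be the event $B_n(r)\conn{\V_n^u}\partial B_n(s)$.

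\begin{lemma}\label{lem:compare}
For $u>0$ and $0<r<r'<s'<s<s''<1$,
\[
\Pm(A(r,s''))\le\liminf_{n\to\infty}\Pm(A_n(r,s))
\le\limsup_{n\to\infty}\Pm(A_n(r,s))\le\Pm(A(r',s')).
\]
\end{lemma}

\begin{proof}
Use the coupling of Lemma~\ref{lem:coupling} with $t\in(s'',1)$. A vacant path from
$B(r)$, stopped on $\partial B(s'')$, is at positive distance from the $Z^i$. For large
$n$, a lattice path close to it avoids the $X^{n,i}$. Fatou's lemma gives the first
inequality.

For the last one, it suffices to show that if $A(r',s')$ fails, then almost surely
$A_n(r,s)$ fails for all large $n$. We use Eilenberg's criterion from plane topology: a
compact set $K\subset\mathbb C\setminus\{0\}$ separates $0$ from $\infty$ if and only if
there is no continuous branch of $\log z$ on $K$.

Choose a generation in which all pieces have diameter less than
$\eta=\frac13\min\{r'-r,s-s'\}$. Let $W_1,\dots,W_k$ be the pieces that meet the annulus
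$\{r'\le|z|\le s'\}$, and let $K$ be their union. A path from $0$ to $\infty$ avoiding
$K$ would contain a vacant crossing of this annulus. As $\V^u$ is open, $A(r',s')$ would
then occur. So $K$ separates $0$ from $\infty$.

Each $W_j$ lies in an open disk $U_j\subset\{r<|z|<s\}$ of radius $2\eta$. Take $n$ so
large that $W_j^n\subset U_j$ for all $j$, that Lemma~\ref{lem:stable} applies to all
intersecting pairs, and that $s+1/n<t$. Suppose that $A_n(r,s)$ occurs. Then
$K^n=\bigcup_jW_j^n$ does not separate $0$ from $\infty$, so it carries a continuous
logarithm $\ell$. Let $\ell_j$ be the branch of the logarithm on $U_j$ that agrees with
$\ell$ on the connected set $W_j^n$. If $W_i$ meets $W_j$, then $W_i^n$ meets $W_j^n$. So
$\ell_i=\ell_j$ at one point of the convex set $U_i\cap U_j$, and hence on all of it. The
functions $\ell_j|_{W_j}$ thus glue to a continuous logarithm on $K$, a contradiction.
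\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
The case $u=0$ is trivial. Otherwise apply Lemma~\ref{lem:compare} for small $\eps$, with
$r'=(1+r)/2$, $s'=1-2\eps$, $s=1-\eps$ and $s''=1-\eps/2$. By Theorem~\ref{thm:cont}, the
lower bound stays away from $0$ as $\eps\to0$ if $u<\pi/3$, and the upper bound tends to
$0$ if $u\ge\pi/3$.
\end{proof}

\section{Discrete Gaussian free field}\label{sec:gff}

This section proves the two estimates of Theorem~\ref{thm:gff}.

\subsection{The upper bound}

Let $R\subset\D_n$, and split $\partial\D_n$ into two disjoint sets $I_-$ and $I_+$. An
\emph{$R$-crossing} is a discrete excursion from $I_-$ to $I_+$ whose interior vertices
all lie in $R$. For $x\in R$, let $b_\pm(x)$ be the number of neighbors of $x$ in
$I_\pm$. Define the conductance
\[
\mathcal C=\langle b_-,G_Rb_+\rangle=\sum_{x,y\in R}b_-(x)G_R(x,y)b_+(y).
\]

\begin{proposition}\label{prop:flip}
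For every $h>0$,
\[
\Pm\big(\text{every $R$-crossing visits }E_n^{\ge h}\big)\le e^{-2h^2\mathcal C}.
\]
\end{proposition}

\begin{proof}
Put $\psi=h-\varphi$, so that $\psi=h$ on $\partial\D_n$. Consider the edges $xy$ with at
least one endpoint in $\D_n$. The density of $\psi$ is proportional to
$\exp(-2\sum_{x\in\D_n}\psi_x^2+\sum_{xy}\psi_x\psi_y)$. Given $\psi$, form a set $\xi$
by including each edge independently with probability $1-\exp(-2(\psi_x\psi_y)^+)$. The
pair $(\psi,\xi)$ has density proportional to the weight
\begin{equation}\label{eq:weight}
\prod_{x\in\D_n}e^{-2\psi_x^2}\ \prod_{xy\notin\xi}e^{-|\psi_x\psi_y|}\
\prod_{xy\in\xi}2\sinh\big((\psi_x\psi_y)^+\big).
\end{equation}
Let $\mathcal S$ be the event that no $R$-crossing has all its edges in $\xi$. Along a
$\xi$-path from $I_-$ we have $\psi>0$, that is, $\varphi<h$. So $\mathcal S$ contains
the event in the statement, and it suffices to bound $\Pm(\mathcal S)$.

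\emph{Step 1: setting $\psi=0$ on $\D_n\setminus R$ makes $\mathcal S$ more likely.}
Let $a=|\psi|$. Summing \eqref{eq:weight} over the signs shows that, given $a$, the set
$\xi$ has the random-cluster law with $q=2$ and edge parameters $1-e^{-2a_xa_y}$, wired
on $\partial\D_n$. This law is stochastically increasing in its edge parameters
\cite[Chapter~3]{Gri}, and $\mathcal S$ is a decreasing event. Hence
$\Phi(a)=\Pm(\mathcal S\mid a)$ is a continuous non-increasing function on
$[0,\infty)^{\D_n}$.

The density of $a$ is proportional to $\Xi(a)\prod_xe^{-2a_x^2}$, where
$\Xi(a)=\sum_\sigma\exp(\sum_{xy}a_xa_y\sigma_x\sigma_y)$ is an Ising partition function
with $\sigma=1$ on $\partial\D_n$. Write $\langle\cdot\rangle$ for the corresponding
expectation. For $x\ne y$, Griffiths' inequalities give
\[
\frac{\partial^2\log\Xi}{\partial a_x\,\partial a_y}
=\mathbf 1_{x\sim y}\langle\sigma_x\sigma_y\rangle
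+\sum_{v\sim x,\,w\sim y}a_va_w\big(\langle\sigma_x\sigma_v\sigma_y\sigma_w\rangle
-\langle\sigma_x\sigma_v\rangle\langle\sigma_y\sigma_w\rangle\big)\ge0 .
\]
So the density of $a$ satisfies the FKG lattice condition, and non-increasing functions
of $a$ are positively correlated \cite{Pre}. In particular, for $\delta>0$,
\[
\Pm(\mathcal S)=\E[\Phi(a)]\le\E\big[\Phi(a)\,\big|\,a\le\delta\text{ on }\D_n\setminus R\big].
\]
Letting $\delta\to0$ gives $\Pm(\mathcal S)\le\Pm'(\mathcal S)$, where $\Pm'$ is defined
by the weight \eqref{eq:weight} with $\psi$ fixed to $0$ on $\D_n\setminus R$.

\emph{Step 2: computing $\Pm'(\mathcal S)$.}
Let $\mathcal Z_\pm$ be the total weight \eqref{eq:weight} when $\psi$ is fixed to $h$ on
$I_+$, to $\pm h$ on $I_-$, and to $0$ on $\D_n\setminus R$. No edge of $\xi$ now touches
$\D_n\setminus R$, so $\mathcal S$ just says that $\xi$ does not connect $I_-$ to $I_+$.
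On $\mathcal S$, change the sign of $\psi$ on $I_-$ and on all vertices connected to
$I_-$ by $\xi$. This involution preserves Lebesgue measure and the weight, and it
exchanges the two boundary conditions. When $\psi=-h$ on $I_-$, every configuration
outside $\mathcal S$ has weight zero. Hence $\Pm'(\mathcal S)=\mathcal Z_-/\mathcal Z_+$.
Summing over $\xi$ leaves a Gaussian integral,
\[
\mathcal Z_\pm=\int_{\mathbb R^R}e^{-\frac12\langle\psi,G_R^{-1}\psi\rangle
+h\langle b_+\pm b_-,\psi\rangle}\,d\psi
=\det(2\pi G_R)^{1/2}\,e^{\frac{h^2}2\langle b_+\pm b_-,\,G_R(b_+\pm b_-)\rangle},
\]
so that $\mathcal Z_-/\mathcal Z_+=e^{-2h^2\mathcal C}$.
\end{proof}

We apply this to conformal rectangles. For $\zeta\in\partial\D$, the coordinates
\[
t+i\theta=\log\frac{\zeta+z}{\zeta-z}+\frac{i\pi}2
\]
map $\D$ conformally onto the strip $\{0<\theta<\pi\}$, with $t\to+\infty$ at $\zeta$.
Given $t_0$ and $t_1>t_0+2$, set
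\begin{equation}\label{eq:rect}
Q=\{z\in\D:t_0<t<t_1\},\qquad R=Q\cap\Lat,\qquad
I_+=\{x\in\partial\D_n:\im(x/\zeta)>0\},
\end{equation}
and $I_-=\partial\D_n\setminus I_+$. Thus $I_+$ runs along $\{\theta=\pi\}$ and $I_-$
along $\{\theta=0\}$.

\begin{lemma}\label{lem:cond}
For the sets \eqref{eq:rect}, $\liminf_{n\to\infty}\mathcal C\ge(t_1-t_0)/\pi-2$.
\end{lemma}

\begin{proof}
For $x\in\Lat$, let $f_n(x)=P_x(X_{\tau_{\Lat\setminus R}}\in I_+)$. Then $f_n=G_Rb_+$ on
$R$, so
\[
\mathcal C=\sum_{v\in I_-}\ \sum_{x\in R,\,x\sim v}f_n(x).
\]
Let $J$ be the arc $\{\theta=0,\ t_0+1\le t\le t_1-1\}$. Take a smooth
$g:\mathbb C\to[0,1]$ that equals $1$ on $J$ and is supported in a small neighborhood of
$J$. For large $n$, on the support of $g$, the function $\Delta_nf_n$ vanishes off $I_-$
and equals the inner sum above at $v\in I_-$. Therefore
$\mathcal C\ge\sum g\,\Delta_nf_n$.

By Donsker's theorem, $f_n$ converges in $Q$ to the harmonic measure $f$ of the side
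$\{\theta=\pi\}$, and it converges to $0$ almost everywhere outside $Q$. Let
$\partial_\nu$ be the inward normal derivative. By \eqref{eq:parts}, Green's formula and
conformal invariance,
\[
\liminf_{n\to\infty}\mathcal C\ge\int_Qf\,\Delta g=\int_{\partial Q}g\,\partial_\nu f\,|dz|
\ge\int_{t_0+1}^{t_1-1}\partial_\theta f(t,0)\,dt .
\]
The function $k(t,\theta)=\frac2\pi\arctan(\sin\theta/\sinh t)$ is harmonic in the
half-strip $\{t>0\}$. It equals $1$ on the short side and $0$ on the long sides. By the
maximum principle,
\[
f(t,\theta)\ge\theta/\pi-k(t-t_0,\theta)-k(t_1-t,\theta),
\]
with equality at $\theta=0$. So the last integral is at least
\[
\frac{t_1-t_0-2}{\pi}-\frac4\pi\int_1^\infty\frac{dt}{\sinh t}\ge\frac{t_1-t_0}\pi-2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Put $t_0=\log\frac{1+r}{1-r}+1$ and $t_1=\log\frac1{2\eps}-1$, with $\eps$ so small that
$t_1>t_0+2$. Choose at most $7/\eps$ points $\zeta\in\partial\D$ such that every point of
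$\partial\D$ is within $\eps$ of one of them. Let $n$ be large.

Suppose that a path in $E_n^{\ge h}$ joins $B_n(r)$ to $\partial B_n(1-\eps)$. It ends
within $2\eps$ of one of the points $\zeta$. In the coordinates attached to this $\zeta$,
it runs inside the strip from $\{t\le t_0-1\}$ to $\{t\ge t_1+1\}$. Every $R$-crossing
for the sets \eqref{eq:rect} joins the two sides of the strip within
$\{t_0-1<t<t_1+1\}$, so it shares a vertex with this path. By
Proposition~\ref{prop:flip}, Lemma~\ref{lem:cond} and a union bound,
\[
\limsup_{n\to\infty}p_n(E_n^{\ge h};r,\eps)
\le\frac7\eps\exp\Big(-2h^2\Big(\frac{t_1-t_0}\pi-2\Big)\Big)
=C(r,h)\,\eps^{2h^2/\pi-1}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

We first show that sign constraints push the mean of the field a fixed distance away from
the threshold, as long as constraints of both signs stay close to each other.

\begin{lemma}\label{lem:gap}
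There is a universal constant $c_1\in(0,1)$ with the following property. Let $|h|\le1$,
and let $S_+,S_-\subset\D_n$ be disjoint sets such that every vertex of $S_\pm$ is within
two lattice steps of $S_\mp\cup\D_n^c$. Let $\widehat\E$ denote expectation conditioned
on $\{\varphi\ge h\text{ on }S_+,\ \varphi<h\text{ on }S_-\}$. Then
\[
\widehat\E[\varphi_x]\ge h+c_1\quad(x\in S_+),\qquad
\widehat\E[\varphi_x]\le h-c_1\quad(x\in S_-).
\]
\end{lemma}

\begin{proof}
By the symmetry $(\varphi,h)\mapsto(-\varphi,-h)$, it suffices to treat $S_-$. Put
$\psi=\varphi-h$, $S=S_+\cup S_-$ and $U=S\cup\D_n^c$. Define
\[
H(y)=E_y[\psi(X_{\tau_U})],\qquad v(y)=\widehat\E[H(y)^+],\qquad
\bar v(x)=\tfrac14\sum_{y\sim x}v(y),\qquad m_x=\tfrac14\sum_{y\sim x}\psi_y .
\]
Then $v\le1$ on $S_-\cup\D_n^c$, and $v\le\bar v$ off $U$ by convexity.

Let $y\sim x\in S$. The variable $\psi_y-H(y)$ is a centred Gaussian independent of
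$\psi|_U$. Its variance is $G_{\D_n\setminus S}(y,y)\le1$, because at each visit to $y$
the walk steps to $x$ with probability $1/4$. Hence
$\widehat\E[\psi_y^+]\le v(y)+\frac12$, and
\begin{equation}\label{eq:m}
\widehat\E[m_x^+]\le\bar v(x)+\tfrac12\qquad(x\in S).
\end{equation}
Under $\widehat\E$ and given all other values, $\psi_x$ is a normal variable
$\mathcal N(m_x,\frac14)$ conditioned on its prescribed sign. Its mean is increasing in
$m_x$, and for $x\in S_+$ it is at most $m_x^++\frac12$. With \eqref{eq:m} this gives
$v\le\bar v+1$ on $S_+$. By optional stopping,
\[
v(y)\le1+E_y\big[\text{number of visits to $S_+$ before $\tau_{S_-\cup\D_n^c}$}\big].
\]
Let $L<\infty$ be the maximum over $y$ of the last expectation. From any vertex of $S_+$,
the walk hits $S_-\cup\D_n^c$ within two steps with probability at least $1/16$. So
$L\le2+\frac{15}{16}L$, which gives $L\le32$ and $v\le33$.

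Now let $x\in S_-$. By \eqref{eq:m} and Markov's inequality, $m_x\le68$ with conditional
probability at least $1/2$. Since $\psi_x<0$ in any case,
\[
\widehat\E[\psi_x]\le\tfrac12\,\E[Y\mid Y<0]=:-c_1,
\qquad\text{where }Y\sim\mathcal N(68,\tfrac14).\qedhere
\]
\end{proof}

From now on $h=h_0:=c_1/17$. Color a vertex of $\D_n$ black if it lies in $E_n^{\ge h}$,
and white otherwise. Color $x\in\D_n^c$ black if $\im x\ge0$, and white otherwise. The
colors outside $\D_n$ serve only to start an interface; the field is still $0$ there.

The interface $\gamma$ is the usual exploration path. It moves from face to face of
$\Lat$ across edges that have a black endpoint on its left and a white one on its right.
It comes in from $-\infty$ along the line $\im z=-1/(2n)$. Suppose it enters a face
across the edge $yx$, with $y$ black. It then \emph{inspects} the corners of this face in
cyclic order, starting at $y$ and moving away from $x$, until it finds a white corner
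$x'$, possibly $x$ itself. It leaves across the edge that joins $x'$ to the preceding
corner. The entrance edge can be recovered from the exit edge by the reverse rule, so no
edge is crossed twice. Hence $\gamma$ eventually follows the same line to $+\infty$.

Let $S_+$ and $S_-$ be the sets of black and white inspected vertices in $\D_n$, and let
$S=S_+\cup S_-$. We record three properties.
\begin{enumerate}
\item[(i)] Each possible value of $\gamma$ determines $S_\pm$, and it occurs exactly when
these sets are black and white respectively. Every inspected vertex shares a face with an
inspected vertex of the other color. So Lemma~\ref{lem:gap} applies to the law of
$\varphi$ given $\gamma$.
\item[(ii)] The black inspected vertices form a nearest-neighbor path coming from
$\D_n^c$. Each white inspected vertex is joined to one of them by a crossed edge.
\item[(iii)] There is a partition $\Lat=V_+\cup V_-$ such that the crossed edges are
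exactly the edges between $V_+$ and $V_-$. The black vertices of $S\cup\D_n^c$ lie in
$V_+$ and the white ones in $V_-$.
\end{enumerate}
The first two are read off from the rule. The partition in (iii) exists because every
face has an even number of crossed edges. A connected set of one color lies in a single
class. Applying this to the path in (ii) and to the two halves of $\D_n^c$ gives the rest
of (iii).

\begin{proof}[Proof of \eqref{eq:lower}]
Let $B=B_n(r/2)$ and $M=|B|^{-1}\sum_{z\in B}\varphi_z$. The expected exit time of the
walk from $\D_n$ is at most $(n+1)^2$, and $|B|\ge r^2n^2/8$. Therefore
\[
\E[M]=0,\qquad\E[M^2]\le\frac{(n+1)^2}{4|B|}\le\frac9{r^2}.
\]
Let $K$ be the set of $x\in\D_n$ that can be reached from $\partial\D_n$ by a lattice
path whose interior vertices, if any, lie in $E_n^{\ge h}$. Put
$p=\Pm(K\cap B\ne\varnothing)$. For large $n$, the event $K\cap B\neq\varnothing$
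provides a path in $E_n^{\ge h}$ from a neighbor of $\partial\D_n$ to $B_n(r)$. So it
suffices to show that $p\ge(hr/4)^2$.

Let $\mathcal F$ be generated by $K$ and $\varphi|_K$. By (ii), every vertex of $\D_n$
that $\gamma$ inspects lies in $K$, so $\gamma$ is $\mathcal F$-measurable. Jensen's
inequality gives
\begin{equation}\label{eq:jensen}
\E|M_1|\le\E|M_2|,\qquad\text{where }M_1=\E[M\mid\gamma],\quad M_2=\E[M\mid\mathcal F].
\end{equation}
We bound $M_2$ from above and $|M_1|$ from below on the event $K\cap B=\varnothing$. In
both cases the walk $X$ is independent of the field and starts from a uniform point of
$B$.

Each event $\{K=K_0\}$ depends only on $\varphi|_{K_0}$. By the Markov property, $M_2$ is
the average of $\varphi$ at the point where $X$ first hits $K\cup\D_n^c$. This point lies
in $K$, because $K$ contains every vertex of $\D_n$ adjacent to $\partial\D_n$. It is
white, because $K$ contains all neighbors in $\D_n$ of its black vertices. Hence
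\begin{equation}\label{eq:M2}
M_2\le h\qquad\text{on }\{K\cap B=\varnothing\}.
\end{equation}

Similarly, by (i), $M_1$ is the average of $x\mapsto\E[\varphi_x\mid\gamma]$ at the point
where $X$ first hits $S\cup\D_n^c$. Both endpoints of every crossed edge lie in
$S\cup\D_n^c$. The connected set $B$ misses $S\subset K$, so it lies in one of the classes
$V_\pm$, and the stopped walk stays in that class. Suppose that $B\subset V_-$. By (iii),
the walk stops either in $S_-$, where $\E[\varphi_x\mid\gamma]\le h-c_1=-16h$, or in
$\D_n^c$, where $\varphi=0$. By invariance under quarter turns, its first vertex in
$\D_n^c$ has each color with probability at least $1/4$. If that vertex is black, it lies
in $V_+$, so the walk has already stopped in $S_-$. Thus $M_1\le-4h$. If $B\subset V_+$,
the same argument gives $M_1\ge(h+c_1)/4\ge4h$. Hence
\begin{equation}\label{eq:M1}
|M_1|\ge4h\qquad\text{on }\{K\cap B=\varnothing\}.
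\end{equation}

Since $M_2$ is centred, \eqref{eq:jensen}--\eqref{eq:M1} and the Cauchy--Schwarz
inequality yield
\[
4h(1-p)\le\E|M_1|\le\E|M_2|=2\,\E[M_2^+]\le2h+\frac6r\sqrt p .
\]
So $h\le2hp+\frac3r\sqrt p\le\frac4r\sqrt p$. This proves \eqref{eq:lower} and completes
the proof of Theorem~\ref{thm:gff}.
\end{proof}

\appendix
\section{Appendix: The continuum critical intensity}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
We may assume that $u>0$. Let $\omega^\delta$ consist of the excursions of $\omega$ with
diameter less than $\delta$. By \eqref{eq:finite}, the event $\omega=\omega^\delta$ has
positive probability, and it is independent of $\omega^\delta$. So the law of
$\omega^\delta$ is absolutely continuous with respect to that of $\omega$. In particular,
the conclusions of Theorem~\ref{thm:restriction} hold for $\Omega(\omega^\delta)$. If
$\delta\le1$, no excursion of $\omega^\delta$ with an endpoint in $\T_+$ meets the
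segment $[0,-i]$, and therefore $0\in\Omega(\omega^\delta)$.

Let $u\ge\pi/3$ and $\delta=1-r$. No excursion of $\omega^\delta$ meets $B(r)$, so
$\Omega(\omega^\delta)$ contains $B(r)$, and hence also $O_r$. By
Theorem~\ref{thm:restriction}, the closure of $O_r$ almost surely misses $\T_+$. The law
of $O_r$ is rotation invariant, and three rotated copies of $\T_+$ cover $\partial\D$. So
this closure almost surely misses $\partial\D$.

Let $u<\pi/3$. Almost surely, the boundary of $\Omega(\omega^1)$ is a continuous curve
that contains a point of $\T_+$. By Carath\'eodory's continuity theorem, there is a path
from $0$ to this point that lies in $\Omega(\omega^1)$ except for its endpoint. The path
is at some distance $d>0$ from $\overline{\T_-}$. For an integer $k>1/d$, no excursion of
$\omega^{1/k}$ meets it in $\D$: those with both endpoints in $\T_+$ avoid
$\Omega(\omega^1)$, and the others stay within $1/k$ of $\overline{\T_-}$. So there is a
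deterministic $k$ such that, with positive probability, $0$ lies in a vacant component of
$\omega^{1/k}$ whose closure meets $\partial\D$. By absolute continuity, the same event
has positive probability for $\omega$.
\end{proof}

\end{document}
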